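\documentclass[11pt]{article}

\usepackage[a4paper,margin=30mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Her}{\operatorname{Her}}
\newcommand{\Mat}{\operatorname{Mat}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\spann}{\operatorname{span}}
\newcommand{\sn}{\operatorname{sn}}
\newcommand{\cn}{\operatorname{cn}}
\newcommand{\dn}{\operatorname{dn}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cV}{\mathcal V}
\newcommand{\ot}{\otimes}
\newcommand{\eps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
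\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Classification of Subhomogeneous Minimal Operator Systems over Centrally Symmetric Convex Bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine all centrally symmetric convex bodies, in all dimensions, whose
cone has a subhomogeneous minimal operator system. Up to linear isomorphism,
they are the bicylinders $x_1^2+x_2^2\leq1$, $ax_1^2+x_3^2\leq1$, with
$0\leq a\leq1$, and their coordinate sections. Thus the dimension is at most
three, and subhomogeneity implies $2$-subhomogeneity. For the bicylinders we
prove a dilation theorem by spectral factorization on an elliptic curve. It
contains Ando's theorem on matrices of numerical radius one.
\end{abstract}

\paragraph{AI Declaration.}
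An artificial intelligence system found the results below and wrote the text.
The paper has not been refereed.

\section{Introduction}

The minimal operator system over a convex cone is subhomogeneous when all
matrix-valued positive maps on the cone are built from maps of bounded size.
Dannem\"uller and Netzer asked which cones have this property, and settled
the cones over cross-polytopes \cite{DN}. Netzer then treated polygons and
several other families of polytopes \cite{N1}, and excluded the Euclidean
balls of dimension at least three \cite{N2}. The negative results in these
papers rest on constructions adapted to the shape in question.

We answer the question for the unit ball of every finite-dimensional real
normed space, with no regularity assumption. In dimension at least four the
system is never subhomogeneous. In the plane it is subhomogeneous exactly for
ellipses, parallelograms, and ellipses cut by a symmetric strip. In dimension
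three there is a single one-parameter family. It consists of intersections of
two elliptic cylinders, and joins the solid cylinder to the Steinmetz solid.

The proof of necessity uses the quadratic forms that lie below the squared
norm. Two obstructions restrict the forms that touch the unit sphere in a
spanning set, and bound the dimension by three. A deformation argument,
applied to a generator of the largest size, then shows that two quadrics cut
out the body. This gives, in particular, a new proof of the theorem of
\cite{N2}.

Sufficiency is a dilation theorem. For certain pairs of concentric ellipses in
$\R^3$, every Hermitian triple with joint numerical range in their convex hull
dilates to an anticommuting triple with the same property. For a disc this is
Ando's theorem \cite{Ando}. Evert and Passer showed that such dilations can
fail for Euclidean balls of dimension at least three \cite{EP}. Our theorem
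decides their existence for every norm.

\section{Preliminaries}

Let $K=-K\subseteq\R^g$, $g\geq1$, be a compact convex set with nonempty
interior. Put
\[
  C_K=\{(t,x)\in\R\times\R^g\mid t\geq\|x\|_K\},
\]
with order unit $(1,0)$, and let $S_K=C_K^{\min}$. The cone of $S_K$ at level
$s$ is generated by the tensors $c\ot b$ with $c\in C_K$ and
$b\in\Mat_s(\C)_+$. As in \cite{DN}, we call $S_K$ \emph{$d$-subhomogeneous}
if it has a unital complete order embedding into the $d\times d$ matrices over
a commutative $C^*$-algebra. It is \emph{subhomogeneous} if this holds for
some $d$.

A \emph{$K$-contraction} of size $s$ is a linear map
$A\colon\R^g\to\Her_s(\C)$ with $\|A(x)\|\leq1$ for $x\in K$. These maps form
the matrix convex set $\mathcal W^{\max}(K^\circ)$ of \cite{PSS}. We drop $K$
from the name when it is clear. A contraction is \emph{irreducible} if only
scalars commute with its range. A \emph{$d$-dilation} of $A$ is an identity
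\[
  A=V^*DV=\sum_\nu V_\nu^*D_\nu V_\nu,
\]
where $D=\bigoplus_\nu D_\nu$ is a finite direct sum of contractions of size
$d$, and $V=(V_\nu)_\nu$ is an isometry. Smaller summands can be padded with
zeros.

A \emph{positive pencil} is an affine map $L\colon\R^g\to\Her_s(\C)$ with
$L\geq0$ on $K$. Since $K=-K$, the linear part of $L$ lies between $-L(0)$ and
$L(0)$ on $K$. Hence $L=R(I-A)R$, with $R=L(0)^{1/2}$ and $A$ a contraction.

\begin{lemma}\label{lem:duality}
The system $S_K$ is $d$-subhomogeneous if and only if every $K$-contraction
has a $d$-dilation.
\end{lemma}

\begin{proof}
The dual system of $S_K$ consists of the positive pencils. By
\cite[Theorem~4.1]{DN}, $S_K$ is $d$-subhomogeneous if and only if each of
them is a finite sum $\sum v_\nu^*L_\nu v_\nu$, with positive pencils $L_\nu$
of size $d$. Now write all pencils in the form $R(I-A)R$.
\end{proof}

\begin{lemma}\label{lem:isometric}
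Let $A=V^*DV$ be a $d$-dilation. Suppose $\|A(x)f\|=\|f\|$ for all $x$ in a
subset of $K$ that spans $\R^g$. Then $D(x)Vf=VA(x)f$ for all $x\in\R^g$.
\end{lemma}

\begin{proof}
For $x$ in the subset, $D(x)Vf$ has norm at most $\|f\|$. Its projection
$VA(x)f$ onto the range of $V$ has norm $\|f\|$. So the two vectors agree.
Both are linear in $x$.
\end{proof}

We identify real quadratic forms with symmetric matrices. Let $\cQ$ be the
compact convex set of positive semidefinite forms $q$ with $q\leq1$ on $K$.
For $q\in\cQ$ put
\[
  X_q=\{x\in K\mid q(x)=1\},\qquad
  \cF_q=\{p\in\cQ\mid X_p\supseteq X_q\}.
\]
Then $\cF_q$ is a face of $\cQ$ containing $q$. We call $q$ \emph{tight} if
$X_q$ spans $\R^g$. In that case every member of $\cF_q$ is tight.

We will twice use the following consequence of compactness. If $f,h$ are
continuous real functions on a compact space, $f\leq1$, and $h=0$ wherever
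$f=1$, then
\begin{equation}\label{eq:first-order}
  \max(f+th)\leq1+o(t)\qquad(t\downarrow0).
\end{equation}
The next lemma is a weighted form of John's extremal ellipsoid argument.

\begin{lemma}\label{lem:john}
For a real positive semidefinite matrix $P$, let $q_P$ maximize
$\tr(Pq)+\log\det q$ on $\cQ$. Then $q_P$ is positive definite and tight, it
depends continuously on $P$, and
\[
  K=\{x\mid q_P(x)\leq1\text{ for all }P\}.
\]
\end{lemma}

\begin{proof}
The maximizer is positive definite, and it is unique by strict concavity.
Uniqueness and compactness give continuity. Suppose a linear form $\phi\neq0$
vanishes on $X_{q_P}$. By \eqref{eq:first-order} and rescaling, $\cQ$ contains
forms $q_P+t\phi^2+o(t)$. They have a larger objective value for small $t>0$.
So $q_P$ is tight.

Let $y\notin K$. By separation, some positive definite $q\in\cQ$ has $q(y)>1$.
Since $\log\det$ is bounded above on $\cQ$, we get $q_P(y)>1$ for $P=nyy^T$
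and large $n$.
\end{proof}

A contraction $B$ is \emph{Clifford} if $B(x)^2=q(x)I$ for a quadratic form
$q$. Then $q\in\cQ$. Diagonalizing $q$ produces at most $g$ anticommuting
Hermitian unitaries. So an irreducible Clifford contraction has size at most
$2^{\lfloor g/2\rfloor}$.

For $0\leq a\leq1$ define
\begin{align*}
  K_a&=\{x\in\R^3\mid x_1^2+x_2^2\leq1,\ ax_1^2+x_3^2\leq1\},\\
  K_a'&=\{x\in\R^2\mid x_1^2\leq1,\ ax_1^2+x_2^2\leq1\}.
\end{align*}
Here $K_0$ is the cylinder, $K_1$ the Steinmetz solid, $K_0'$ the square, and
$K_1'$ the disc.

\begin{theorem}\label{thm:main}
For a centrally symmetric convex body $K\subseteq\R^g$, the following are
equivalent.
\begin{enumerate}
\item[(i)] $S_K$ is subhomogeneous.
\item[(ii)] $S_K$ is $2$-subhomogeneous.
\item[(iii)] Every $K$-contraction is a compression of a finite direct sum of
Clifford $K$-contractions.
\item[(iv)] $K$ is linearly isomorphic to $[-1,1]$, to some $K_a'$, or to some
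$K_a$.
\end{enumerate}
\end{theorem}

\section{Two obstructions}

Throughout this section, $S_K$ is $d$-subhomogeneous.

\begin{proposition}\label{prop:faces}
If $q$ is tight, then $\dim\cF_q\leq1$.
\end{proposition}

\begin{proof}
Suppose $q_1,q_2,q_3\in\cF_q$ are affinely independent. They all equal $1$ on
$X_q$, so they are linearly independent. Write $q_k=\sum_i\phi_{ki}^2$ with
linear forms $\phi_{ki}$. Choose pairwise anticommuting Hermitian unitaries
$s_{ki}$ on some $\C^m$. For $z$ in the unit sphere $S^2$ put
\[
  A_z(x)=\sum_{k,i}z_k\phi_{ki}(x)s_{ki},
  \qquad\text{so that}\qquad
  A_z(x)^2=\sum_kz_k^2q_k(x)I.
\]
Let $N=2d+12$. The functions $w_k=z_k^2-\frac13$, $k=1,2$, are analytic
coordinates on $S^2$ at $(1,1,1)/\sqrt3$.

We first construct a linear functional $\Lambda$ on the real polynomial
functions on $S^2$, and a polynomial $p\geq0$ on $\R^2$ of degree $6$, such
that
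\begin{equation}\label{eq:pseudo}
  \Lambda(p(w))<0,\qquad
  \Lambda(f^2)>0\quad(f\neq0,\ \deg f\leq N+1).
\end{equation}
Expand the functions of degree at most $N+1$ as power series in $w$. By
analyticity this is injective. So these functions have a basis $(f_j)$ whose
lowest homogeneous terms $f_j^\circ$ are linearly independent. Let
$o_j=\deg f_j^\circ$, and choose $n\geq3$ with $n\geq o_j$ for all $j$.

Motzkin's sextic $p_0$ is nonnegative on $\R^2$ and is not a sum of squares.
The sums of squares form a closed cone in $\R[w]_{\leq2n}$. Separate $p_0$
from this cone and add a small multiple of a Gaussian integral. This gives a
functional $\Lambda_0$ on $\R[w]_{\leq2n}$ that is negative at $p_0$ and
positive at every nonzero square. Put
\[
  \Lambda(f)=\Lambda_0\bigl(f^{[2n]}(\eps w)\bigr),\qquad p(w)=p_0(w/\eps),
\]
where $f^{[2n]}$ is the Taylor polynomial of degree $2n$. Then
$\Lambda(p(w))=\Lambda_0(p_0)$. As $\eps\to0$, the matrix
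$(\eps^{-o_i-o_j}\Lambda(f_if_j))$ tends to the positive definite matrix
$(\Lambda_0(f_i^\circ f_j^\circ))$. Hence \eqref{eq:pseudo} holds for small
$\eps>0$.

Let $H_k$ be the space of $\C^m$-valued polynomial functions on $S^2$ of
degree at most $k$. Give $H_{N+1}$ the inner product $\Lambda(f^*h)$. Let
$A(x)$ be the compression to $H_N$ of multiplication by $A_z(x)$. For
$f\in H_N$,
\[
  \|A_z(x)f\|^2=\sum_kq_k(x)\|z_kf\|^2,
  \qquad \sum_k\|z_kf\|^2=\|f\|^2.
\]
Thus $A$ is a contraction, and $\|A(x)f\|=\|f\|$ for $x\in X_q$ and
$f\in H_{N-1}$. Take a $d$-dilation $A=V^*DV$ and a nonzero constant
$\Omega\in H_0$. Repeated use of Lemma~\ref{lem:isometric} gives
\begin{equation}\label{eq:words}
  W(D)V\Omega=V\bigl(W(A_z)\Omega\bigr)
\end{equation}
for every noncommutative polynomial $W$ in $g$ variables of degree at most
$N$.

Since the $q_k$ are linearly independent, each $w_kI$ is a fixed real linear
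combination of squares $A_z(y)^2$. So there are Hermitian quadratic
noncommutative polynomials $W_1,W_2$ with $W_k(A_z)=w_kI$. Fix $\nu$, and put
$Y_k=W_k(D_\nu)\in\Her_d(\C)$ and $\xi=V_\nu\Omega$. The words in $Y_1,Y_2$
of length at most $d-1$, applied to $\xi$, span the invariant subspace
generated by $\xi$. By \eqref{eq:words}, the commutator $[Y_1,Y_2]$ kills all
these vectors. Thus $Y_1$ and $Y_2$ commute on that subspace, and
$\xi^*p(Y_1,Y_2)\xi\geq0$ for any ordering of the monomials of $p$. Sum over
$\nu$ and apply \eqref{eq:words} once more. We obtain $\Lambda(p(w))\geq0$,
contrary to \eqref{eq:pseudo}.
\end{proof}

The rescaling that gives \eqref{eq:pseudo} is the local method of Scheiderer
\cite{Scheiderer}, which Fawzi applied to separable states \cite{Fawzi}.

The second obstruction uses only the products of two coefficients of a
contraction. This makes the problem linear. For a set $\cF$ of forms, put
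\[
  \cV(\cF)=\{m\in\Mat_g(\C)\mid m+m^T\in\spann_\C\cF\}.
\]

\begin{lemma}\label{lem:gram}
Let $\cF\subseteq\cF_q$ be a face of $\cQ$, with $q$ tight. Assume that every
positive semidefinite form in $\spann\cF$ is a nonnegative multiple of a
member of $\cF$. Let $\Gamma=(\Gamma_{ij})\in\cV(\cF)\ot\Mat_s(\C)$ be
positive semidefinite, with $\sum_i\Gamma_{ii}$ invertible. Then $\Gamma$ is a
finite sum of positive semidefinite elements of $\cV(\cF)\ot\Mat_s(\C)$, each
supported on a subspace $\C^g\ot U$ with $\dim U\leq d$.
\end{lemma}

\begin{proof}
Factor $\Gamma_{ij}=T_i^*T_j$ and put $T(x)=\sum x_iT_i$. Fix $x_0\in X_q$.
For $v\neq0$, the form $x\mapsto\|T(x)v\|^2$ is a positive multiple of a
member of $\cF$, and the factor is $\|T(x_0)v\|^2$. After a congruence on
$\C^s$ we may assume $T(x_0)^*T(x_0)=I$. Then this form lies in $\cF$ for
every unit vector $v$. Hence
\[
  A=\begin{pmatrix}0&T^*\\T&0\end{pmatrix}
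\]
is a contraction, and $A(x)$ is isometric on the first summand $\C^s$ for
$x\in X_q$.

Take a $d$-dilation of $A$, and restrict each $V_\nu$ to $\C^s$. By
Lemma~\ref{lem:isometric},
\[
  \Gamma=\sum_\nu\Gamma^\nu,\qquad
  \Gamma^\nu_{ij}=V_\nu^*D_\nu(e_i)D_\nu(e_j)V_\nu.
\]
For a unit vector $v$, the form $x\mapsto\|D_\nu(x)V_\nu v\|^2$ lies in
$\|V_\nu v\|^2\cQ$. The weights $\|V_\nu v\|^2$ sum to one, and the forms sum
to a member of the face $\cF$. So each of them lies in $\spann\cF$. By
polarization, $\Gamma^\nu\in\cV(\cF)\ot\Mat_s(\C)$.
\end{proof}

We need two of these spaces:
\[
  \cV_3=\cV(\{x_1^2+x_2^2+x_3^2\})\subseteq\Mat_3(\C),\qquad
  \cV_4=\cV(\{x_1^2+x_2^2,\ x_3^2+x_4^2\})\subseteq\Mat_4(\C).
\]

\begin{lemma}\label{lem:extreme}
Let $r\in\{3,4\}$ and let $s$ be even. The cone of positive semidefinite
elements of $\cV_r\ot\Mat_s(\C)$ has an extreme ray that is not supported on
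$\C^r\ot U$ for any proper subspace $U\subset\C^s$.
\end{lemma}

\begin{proof}
Replace $m$ by $(u_k^*mu_l)_{k,l}$, where $(u_k)$ is the basis
\[
  (1,i,0),\ (0,0,2),\ (-1,i,0)
\]
for $r=3$, and the basis
\[
  (1,i,0,0),\ (0,0,1,i),\ (0,0,1,-i),\ (-1,i,0,0)
\]
for $r=4$. This congruence turns $\cV_3$ and $\cV_4$ into the spaces of all
matrices with the patterns
\[
  \begin{pmatrix}
    \alpha&\gamma&0\\ \delta&\alpha+\beta&\gamma\\ 0&\delta&\beta
  \end{pmatrix}
  \qquad\text{and}\qquad
  \begin{pmatrix}
    \alpha&\gamma&\eta&0\\ \delta&*&0&\eta\\
    \zeta&0&*&\gamma\\ 0&\zeta&\delta&\beta
  \end{pmatrix}.
\]
The starred entries are arbitrary. We construct $\Gamma=(t_k^*t_l)$ with
these patterns, where $t_k\colon\C^s\to\C^{2s}$. The block $\alpha$ will be
invertible, which gives the claim about the support.

To prove extremality, let $0\leq\Gamma'\leq\Gamma$ have the same pattern. Then
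$\Gamma'_{kl}=t_k^*Et_l$ for a Hermitian $E$. We will find one matrix $R$ with
$\Gamma'_{kl}=\Gamma_{kl}R$ for all $k,l$. As $\Gamma'$ is Hermitian, this
gives $\Gamma_{kl}R=R^*\Gamma_{kl}$. Consequently,
\begin{equation}\label{eq:commute}
  R\text{ commutes with }\Gamma_{kl}^{-1}\Gamma_{k'l'}
  \text{ whenever }\Gamma_{kl}\text{ is invertible}.
\end{equation}

Let $r=3$. Take the cyclic shift $Ze_j=e_{j+1}$ on $\C^s$, and put
\begin{gather*}
  J=\operatorname{diag}(-1,1,\dots,-1,1),\qquad
  \alpha=\operatorname{diag}(2,3,\dots,s+1),\\
  \beta=Z^*\alpha Z,\qquad \gamma=\bigl(\alpha(\alpha-J)\bigr)^{1/2}Z.
\end{gather*}
Since $Z^*JZ=-J$, we have
\[
  \gamma^*\alpha^{-1}\gamma=\beta+J,\qquad
  \gamma\beta^{-1}\gamma^*=\alpha-J.
\]
Therefore
\[
  t_1=\binom{\alpha^{1/2}}{0},\qquad t_3=\binom{0}{\beta^{1/2}},\qquad
  t_2=t_1\alpha^{-1}\gamma+t_3\beta^{-1}\gamma^*
\]
produce the first pattern. The ranges of $t_1$ and $t_3$ are orthogonal
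complements, and $t_3^*Et_1=0$. Hence $Et_k=t_kR_k$ for $k=1,3$, with suitable
matrices $R_k$. The pattern of $\Gamma'$ gives
\[
  \Gamma'_{12}=\Gamma'_{23}=\gamma R_3,\qquad
  \Gamma'_{32}=\Gamma'_{21}=\gamma^*R_1,\qquad
  \Gamma'_{22}=\alpha R_1+\beta R_3.
\]
The definition of $t_2$ gives
\[
  \Gamma'_{22}=\gamma^*\alpha^{-1}\Gamma'_{12}+\gamma\beta^{-1}\Gamma'_{32}
  =(\beta+J)R_3+(\alpha-J)R_1.
\]
Thus $R_1=R_3$, and this is the required $R$. By \eqref{eq:commute} it
commutes with $\alpha^{-1}\beta$, which is diagonal with distinct entries, and
with the weighted cyclic shift $\alpha^{-1}\gamma$. So $R$ is scalar.

Let $r=4$. Choose a unitary $u$ on $\C^{s/2}$ such that $u^2$ has simple
spectrum, and put
\[
  \gamma=\begin{pmatrix}u&0\\0&-u\end{pmatrix},\qquad
  \eta=\begin{pmatrix}0&I\\I&0\end{pmatrix}.
\]
These unitaries anticommute, and $\gamma\eta$ has simple spectrum. For a
generic $\beta>0$, the matrix of $\gamma\beta$ in an eigenbasis of
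$\gamma\eta$ has no zero entry. Fix such a $\beta$, let
$\alpha=\gamma\eta\beta\eta^*\gamma^*$, and put
\[
  t_1=\binom{\alpha^{1/2}}{0},\quad
  t_2=\binom{\alpha^{-1/2}\gamma}{\beta^{-1/2}\eta^*},\quad
  t_3=\binom{\alpha^{-1/2}\eta}{\beta^{-1/2}\gamma^*},\quad
  t_4=\binom{0}{\beta^{1/2}}.
\]
Anticommutation gives
$t_2^*t_3=\gamma^*\alpha^{-1}\eta+\eta\beta^{-1}\gamma^*=0$. So $\Gamma$ has
the second pattern. The ranges of $t_1,t_4$ are orthogonal complements, and so
are those of $t_2,t_3$. The zero blocks of $\Gamma'$ therefore give
$Et_k=t_kR_k$ for all $k$. The equations $\Gamma'_{12}=\Gamma'_{34}$,
$\Gamma'_{13}=\Gamma'_{24}$ and $\Gamma'_{21}=\Gamma'_{43}$ show that all
$R_k$ equal one matrix $R$. By \eqref{eq:commute}, with
$\Gamma_{21}^{-1}=\gamma$, it commutes with $\gamma\eta$ and $\gamma\beta$. So
$R$ is scalar.
\end{proof}

The step from a multiplier $R$ to a scalar follows Woronowicz
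\cite{Woronowicz}; see also the kernel-span criterion in \cite{N2}.

\begin{proposition}\label{prop:rank}
Every tight extreme point of $\cQ$ has rank at most $2$. Moreover, $g\leq3$.
\end{proposition}

\begin{proof}
Fix an even $s>d$. Suppose $q=x_1^2+\dots+x_r^2$ is tight and extreme, with
$r\geq3$. Take $\Gamma\in\cV_3\ot\Mat_s(\C)$ from Lemma~\ref{lem:extreme},
written in the standard basis. Its three diagonal blocks are equal and
invertible. Extend it block diagonally by $r-3$ more copies of this block and
by $g-r$ zero blocks. Apply Lemma~\ref{lem:gram} with $\cF=\{q\}$, and pass to
the upper left $3\times3$ corners. This writes $\Gamma$ as a sum of positive
elements of $\cV_3\ot\Mat_s(\C)$, each supported on some $\C^3\ot U$ with
$\dim U<s$. By extremality each of them is a multiple of $\Gamma$. This
contradicts the choice of $\Gamma$.

Now let $q$ be positive definite and tight, as in Lemma~\ref{lem:john}. By
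Proposition~\ref{prop:faces}, it is a convex combination of at most two tight
extreme points. Hence $g\leq4$. If $g=4$, then in suitable coordinates $\cF_q$
is the segment from $x_1^2+x_2^2$ to $x_3^2+x_4^2$. Lemma~\ref{lem:gram} with
$\cF=\cF_q$ then contradicts the case $r=4$ of Lemma~\ref{lem:extreme}.
\end{proof}

\section{Reduction to two quadrics}

In this section $g\in\{2,3\}$, the system $S_K$ is subhomogeneous, and $d$ is
the \emph{least} integer for which it is $d$-subhomogeneous. For a positive
definite tight form $q$, let
\[
  A_q(x)=\sum_{i=1}^g(q^{1/2}x)_i\,\sigma_i,
\]
where the $\sigma_i$ are the Pauli matrices. This is a traceless Clifford
contraction of size $2$ with form $q$. Its restriction to every plane is
irreducible. By Lemma~\ref{lem:isometric}, it is a direct summand of each of
its dilations. Hence $d\geq2$.

In the estimates below, matrices and pencils carry the Hilbert--Schmidt norm
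of their coefficients. Call a contraction $B$ \emph{rigid} if there is a
constant $c$ such that
\[
  \|DV-VB\|^2\leq c\,\eps
\]
for every $\eps\in[0,1]$ and every $d$-dilation $(1-\eps)B=V^*DV$.

Let $\Sigma$ be the compact convex set of positive pencils $L$ of size $d$
with $\tr L(0)=1$.

\begin{lemma}\label{lem:rigid}
Each $A_q$ is rigid. The set $\Sigma$ is the closed convex hull of its
elements of the following two kinds:
\begin{enumerate}
\item[(a)] pencils $L$ with $L(0)$ singular;
\item[(b)] pencils $R(I-B)R$ with $R>0$ and $B$ irreducible and rigid.
\end{enumerate}
In particular, there is an irreducible rigid contraction of size $d$.
\end{lemma}

\begin{proof}
Let $(1-\eps)A_q=V^*DV$ and $x\in X_q$. For $Y=D(x)V-VA_q(x)$ we have
\[
  Y^*Y=V^*D(x)^2V-2(1-\eps)I+I\leq2\eps I.
\]
Since $X_q$ spans, $A_q$ is rigid.

Call $L^\circ\in\Sigma$ a farthest point if it maximizes the distance to some
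pencil $P$. For a unit vector $e$, the farthest points from $-te$ approach the
supporting hyperplane with normal $e$ as $t\to\infty$. So $\Sigma$ is the
closed convex hull of its farthest points. Let $L^\circ$ be one that is not a
convex combination of pencils of kind (a). Then $L^\circ=R(I-B)R$ with $R>0$
and $B$ irreducible. Also
\begin{equation}\label{eq:farthest}
  \|L-L^\circ\|^2\leq2\langle L-L^\circ,P-L^\circ\rangle\qquad(L\in\Sigma).
\end{equation}
Consider a $d$-dilation of $(1-\eps)B$, with all $V_\nu\neq0$. Put
\[
  p_\nu=\|V_\nu R\|^2,\qquad w_\nu=p_\nu^{-1/2}V_\nu,\qquad
  L_\nu=Rw_\nu^*(I-D_\nu)w_\nu R\in\Sigma.
\]
Then $\sum p_\nu=1$ and $\sum p_\nu L_\nu=L^\circ+\eps RBR$. By
\eqref{eq:farthest}, the numbers $\delta_\nu=\|L_\nu-L^\circ\|$ satisfy
$\sum p_\nu\delta_\nu^2=O(\eps)$.

Both $w_\nu^*w_\nu-I$ and $w_\nu^*D_\nu w_\nu-B$ are $O(\delta_\nu)$. Hence so
is $w_\nu^*(D_\nu w_\nu-w_\nu B)$. It follows that
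$D_\nu w_\nu-w_\nu B=O(\delta_\nu)$. Indeed, for small $\delta_\nu$ the square
matrix $w_\nu$ has a bounded inverse, and otherwise it suffices that $w_\nu$
is bounded. All constants are independent of the dilation. Therefore
\[
  \|DV-VB\|^2=\sum_\nu p_\nu\|D_\nu w_\nu-w_\nu B\|^2=O(\eps),
\]
and $L^\circ$ is of kind (b).

The pencils of kind (a) form a compact set, and each factors through size
$d-1$. If there were none of kind (b), then $S_K$ would be
$(d-1)$-subhomogeneous.
\end{proof}

An irreducible contraction of size $d$ cannot share a block of size $d$ with
an inequivalent one. The next lemma turns this into linear equations.

\begin{lemma}\label{lem:deformation}
Let $B$ and $A$ be irreducible rigid contractions of sizes $d$ and $2$ that
are not unitarily equivalent. Let $M\colon\R^g\to\Mat_{d,2}(\C)$ be linear,
and assume
\begin{equation}\label{eq:contact}
  \kappa^*M(x)\kappa'=0
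  \quad\text{whenever }x\in K,\ B(x)\kappa=\kappa,\ A(x)\kappa'=\kappa'.
\end{equation}
Then $M=BY-YA$ for some $Y\in\Mat_{d,2}(\C)$.
\end{lemma}

\begin{proof}
For a contraction $G$ of size $d$, put
\[
  m_B(G)=\min_{\|v\|=1}\|Gv-vB\|,\qquad m_A(G)=\min_{\|w\|=1}\|Gw-wA\|.
\]
If $m_B(G)=0$, then $G$ is unitarily equivalent to $B$, and so $m_A(G)>0$. By
compactness, $\max(m_A,m_B)\geq c_0$ for a constant $c_0>0$.

Apply \eqref{eq:first-order} on the product of $K$ with the unit sphere of
$\C^{d+2}$. By \eqref{eq:contact} and $K=-K$, there is $\eps=o(t)$,
$\eps\geq0$, such that
\[
  (1-\eps)\begin{pmatrix}B&tM\\tM^*&A\end{pmatrix}
\]
is a contraction for small $t>0$. Take a $d$-dilation $V^*DV$ of it, and write
$V=(V_B,V_A)$. By rigidity, $DV_B-V_BB$ and $DV_A-V_AA$ are $O(\sqrt\eps)$.

Split $D=D'\oplus D''$, where $D'$ collects the summands with $m_A\geq c_0$.
Split $V_B$ and $V_A$ accordingly. The summands of $D''$ have $m_B\geq c_0$.
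Hence $V_A'$ and $V_B''$ are $O(\sqrt\eps)$. Since $V_B^*V_A=0$, we can put
$Y_t=(V_B')^*V_A'=-(V_B'')^*V_A''$. Then
\[
  (1-\eps)tM=(D'V_B')^*V_A'+(V_B'')^*D''V_A''=BY_t-Y_tA+O(\eps).
\]
Divide by $t$ and let $t\to0$. The maps $BY-YA$ form a closed subspace, so it
contains $M$.
\end{proof}

Call a positive definite tight form $q$ \emph{thin} if
\[
  \dim\spann\{xx^T\mid x\in X_q\}\leq2g-2.
\]

\begin{lemma}\label{lem:thin}
Let $q$ be thin, and let $B$ be an irreducible rigid contraction of size $d$.
Then $B(x)^2=I$ for all $x\in X_q$.
\end{lemma}

\begin{proof}
We may assume that $B$ is not unitarily equivalent to $A=A_q$. The maps $M$
form a complex space of dimension $2gd$. By Lemma~\ref{lem:deformation}, the
solutions of \eqref{eq:contact} have dimension at most $2d$. So this linear
system has rank at least $(2g-2)d$.

Only points of $X_q$ contribute equations, and there $\ker(I-A(x))$ is a line.
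Thus a pair $\pm x\in X_q$ contributes at most $\dim\ker(I-B(x)^2)\leq d$ to
the rank. This proves the lemma if $X_q$ consists of at most $2g-2$ pairs. For
$g=2$ that is always the case.

Suppose $g=3$ and $X_q$ contains at least five pairs. Five points of the
projective plane impose independent conditions on conics unless four of them
are collinear. Since $q$ is thin, a plane $E$ contains all pairs but one. The
equations from $E$ involve only $M|_E$, which ranges over a space of dimension
$4d$. They are satisfied by all maps $(BY-YA)|_E$. The kernel of
$Y\mapsto(BY-YA)|_E$ has dimension at most $d/2$, because $A|_E$ is
irreducible of size $2$. So the whole system has rank at most
$4d-\frac32d+d<4d$. This case therefore cannot occur.
\end{proof}

\begin{proposition}\label{prop:quadrics}
There is a positive definite tight form $q$ such that
\[
  K=\{x\mid p(x)\leq1\text{ for all }p\in\cF_q\}.
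\]
\end{proposition}

\begin{proof}
We first show that all thin forms have the same face. Suppose $q,q'$ are thin
and $\cF_q\neq\cF_{q'}$. By Proposition~\ref{prop:faces}, these faces share at
most one point. Let $B$ be irreducible and rigid of size $d$. By
Lemma~\ref{lem:thin}, the form $x\mapsto\|B(x)v\|^2$ lies in both faces for
every unit vector $v$. So it does not depend on $v$. Hence $B$ is Clifford and
$d=2$. We may now use $A_{q'}$ as $B$ in Lemma~\ref{lem:thin}, and get
$X_q\subseteq X_{q'}$. By symmetry $X_q=X_{q'}$, a contradiction.

Next let $q$ be positive definite and tight, but not thin. Let $N_q$ be the
cone generated by the $xx^T$, $x\in X_q$. It is orthogonal to $\cF_q-\cF_q$.
If $g=2$, then $\dim N_q=3$ and $\cF_q$ is a point. If $g=3$, then
$\dim N_q\geq5$, and $\cF_q$ is a segment by Propositions~\ref{prop:faces}
and~\ref{prop:rank}. In both cases $\operatorname{relint}\cF_q+N_q$ has
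nonempty interior in the space of forms. The nearest-point map onto $\cQ$
sends this set to $\operatorname{relint}\cF_q$. Different faces thus give
disjoint sets, and only countably many faces occur.

So the positive definite tight forms are covered by countably many faces
$\cF_q$. We may assume that no two of these share a positive definite form.
For $g=3$ this holds because they are segments with singular endpoints. For
$g=2$ all but at most one are points, and we discard redundant points.

By Sierpi\'nski's theorem \cite{Sierpinski}, in a partition of $[0,1]$ into
countably many closed sets only one set is nonempty. Apply it to the paths
$t\mapsto q_{tP}$ of Lemma~\ref{lem:john}, which have a common starting point.
It follows that one of our faces contains every $q_P$. The description of $K$
in that lemma finishes the proof.
\end{proof}

One planar case remains to be excluded.

\begin{lemma}\label{lem:ellipses}
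Let $g=2$, and suppose the face $\cF_q$ in Proposition~\ref{prop:quadrics} is
a segment. Then one of its endpoints is singular.
\end{lemma}

\begin{proof}
Since $\cF_q$ is not a point, $q$ is thin. Choose coordinates with
$X_q=\{\pm e_1,\pm e_2\}$. Then
\begin{equation}\label{eq:planar-face}
  \cF_q=\{p_c\mid c_-\leq c\leq c_+\},\qquad
  p_c=x_1^2+x_2^2+2cx_1x_2,
\end{equation}
where $-1\leq c_-<c_+\leq1$. Suppose both endpoints are positive definite.
Then $K$ is an intersection of two ellipses, so it is strictly convex.

Let $B$ be irreducible and rigid of size $d$. Lemma~\ref{lem:thin} gives
$B(e_1)^2=B(e_2)^2=I$. The anticommutator of these two matrices commutes with
both, so it is scalar. Thus $B$ is Clifford with form in $\cF_q$, and $d=2$.
By Lemma~\ref{lem:rigid} and compactness, every positive pencil of size $2$ is
a finite sum of terms $v^*(I-G)v$. Here $G$ is a contraction of size $1$, or a
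Clifford contraction of size $2$ with form in $\cF_q$.

Choose $y_+,y_-\in\partial K$ such that the product of the coordinates is
positive for $y_+$ and negative for $y_-$. In the segment
\eqref{eq:planar-face}, $p_c(y_\pm)=1$ holds exactly for $c=c_\pm$. Put
$\ell_\pm(x)=1-y_\pm^Tp_{c_\pm}x$. On $K$ we have
$2\ell_\pm(x)\geq p_{c_\pm}(x-y_\pm)$. Let $m\neq0$ be a real affine function
vanishing at $y_+$ and $y_-$. Then $|m(x)|$ is bounded by a multiple of
$\|x-y_+\|\,\|x-y_-\|$. After scaling $m$, the pencil
\[
  \begin{pmatrix}\ell_+&m\\m&\ell_-\end{pmatrix}
\]
is positive.

Decompose it as above. Since $m\neq0$, some term has $v=(v_+,v_-)$ with both
columns nonzero. From $\ell_\pm(y_\pm)=0$ we get $G(y_\pm)v_\pm=v_\pm$. If $G$
has size $1$, this contradicts strict convexity. Otherwise the form $p_c$ of
$G$ satisfies $p_c(y_+)=p_c(y_-)=1$, which contradicts $c_-<c_+$.
\end{proof}

\section{Explicit elliptic construction}

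The $K_a$-contractions are the Hermitian triples with joint numerical range in
$K_a^\circ$. This polar body is the convex hull of the two ellipses
$(\cos t,\sin t,0)$ and $(\sqrt a\cos t,0,\sin t)$.

\begin{proposition}\label{prop:dilation}
Let $0\leq a\leq1$, and let $A$ be a $K_a$-contraction of size $s$. There are
linear maps $B_j\colon\R^3\to\Her_2(\C)$, matrices $v_j\in\Mat_{2,s}(\C)$ and
numbers $\theta_j\in[0,1]$ such that
\begin{gather*}
  A=\sum_{j=1}^sv_j^*B_jv_j,\qquad \sum_{j=1}^sv_j^*v_j=I_s,\\
  B_j(x)^2=\bigl(\theta_j(x_1^2+x_2^2)+(1-\theta_j)(ax_1^2+x_3^2)\bigr)I_2.
\end{gather*}
\end{proposition}

We use the matrix spectral factorization theorem \cite{WM,RR} in the following
form. Let $L$ be a measurable Hermitian matrix function on the unit circle,
bounded above and below by positive multiples of $I$. Then $L=F^*F$ almost
everywhere, where $F$ and $F^{-1}$ are bounded and holomorphic on the disc.
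The factor $F$ is unique up to a constant unitary on the left. A conformal map
transfers this statement to a strip.

\begin{proof}
The data $B_j,v_j,\theta_j$ range over bounded sets, and $K_a$ depends
continuously on $a$. By a limit argument we may therefore assume that $0<a<1$
and that $\|A(x)\|<1$ on $K_a$.

If one of the two inequalities defining $K_a$ is strict at a point, then $x_2$
or $x_3$ can be moved in both directions. Hence $K_a$ is the convex hull of
the curve
\[
  X=\{x\in\R^3\mid x_1^2+x_2^2=1=ax_1^2+x_3^2\}.
\]
Let $\xi=(\sn,\cn,\dn)$ be the Jacobi functions of modulus $\sqrt a$, with
quarter periods $\omega$ and $i\omega'$; see \cite[Chapter~XXII]{WW}. They are
periodic for the lattice $4\omega\Z+4i\omega'\Z$. Modulo this lattice, their
poles are simple and lie at the four points $\pm i\omega'$ and
$2\omega\pm i\omega'$. The map $\xi$ sends the lines $\R$ and $\R+2i\omega'$
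onto the two ovals of $X$. By the Riemann--Roch theorem, $1,\sn,\cn,\dn$ form
a basis of the elliptic functions for this lattice that have at most simple
poles at these four points and no other poles.

Put $L(u)=I-A(\xi(u))$, with $A$ extended complex linearly. Factor $L=F^*F$ on
the boundary of the strip $0<\Imag u<2\omega'$. Uniqueness gives
$F(u+4\omega)=UF(u)$ for a constant unitary $U$. After changing $F$ by a
unitary, $U=\operatorname{diag}(\lambda_1,\dots,\lambda_s)$. Define
\[
  F(u)=\bigl(F(\overline u)^*\bigr)^{-1}L(u)\qquad(-2\omega'<\Imag u<0).
\]
On the real line, the boundary values from the two sides agree almost
everywhere. Likewise, the boundary values at $t-2i\omega'$ and $t+2i\omega'$
agree for almost all real $t$. The function is bounded near these lines. By
Morera's theorem, $F$ extends to a meromorphic function on $\C$ with period
$4i\omega'$. Its poles are at most simple and lie at $-i\omega'$ and
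$2\omega-i\omega'$ modulo the lattice. The identities
\[
  F(u+4\omega)=UF(u),\qquad L(u)=F(\overline u)^*F(u)
\]
hold everywhere.

For $|\lambda|=1$, consider the scalar meromorphic functions with period
$4i\omega'$, with multiplier $\lambda$ under $u\mapsto u+4\omega$, and with at
most these two simple poles. They are the sections of a line bundle of degree
$2$ on a torus, so they form a space of dimension $2$. Let the row vector
$h_j$ be a basis of this space for $\lambda=\lambda_j$. The $j$th row of $F$
is then $h_jv_j$, with a constant $v_j\in\Mat_{2,s}(\C)$.

The $2\times2$ matrix $h_j(\overline u)^*h_j(u)$ is elliptic, with at most
simple poles at the four points above. So it equals $L_j(\xi(u))$ for an affine
pencil $L_j$. On both lines, $\overline u\equiv u$ modulo $4i\omega'$. Hence
$L_j$ is positive semidefinite of rank at most one on $X$. In particular it is
a positive pencil for $K_a$, and
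\[
  I-A=\sum_{j=1}^sv_j^*L_jv_j.
\]
A kernel vector of $L_j(0)$ is killed by every $L_j(x)$, and hence by $h_j$.
The entries of $h_j$ are linearly independent, so $L_j(0)>0$. After changing
the basis $h_j$, we have $L_j=I-B_j$ for a contraction $B_j$. This gives the
first two identities.

For $x\in X=-X$, both $I-B_j(x)$ and $I+B_j(x)$ are singular. So $B_j(x)$ has
eigenvalues $1$ and $-1$. As $X$ spans $\R^3$, the map $B_j$ is traceless.
Thus $B_j(x)^2=q(x)I$ for a positive semidefinite form $q$ with $q=1$ on $X$.
Since $X$ is invariant under sign changes of the coordinates,
$q=b_1x_1^2+b_2x_2^2+b_3x_3^2$. The equations of $X$ give $b_2+b_3=1$ and
$b_1=b_2+ab_3$. Take $\theta_j=b_2$.
\end{proof}

The section $x_3=0$ recovers Ando's theorem for matrices \cite{Ando}. The
square is treated in \cite{DN}. The planar family $K_a'$ should be compared
with Ray's family of two-dimensional complex Banach spaces with a unique
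operator space structure \cite{Ray}, which we do not use.

\section{Proof of the main theorem}

Assume (iv). We may take $K=K_a\cap E$ for a coordinate subspace $E$. The
coordinate projection $\pi$ onto $E$ maps $K_a$ onto $K$. Given a
$K$-contraction $A$, apply Proposition~\ref{prop:dilation} to $A\circ\pi$ and
restrict to $E$. This dilates $A$ to a direct sum of Clifford $K$-contractions
of size $2$. By Lemma~\ref{lem:duality}, both (ii) and (iii) follow.

Clearly (ii) implies (i). So does (iii), since irreducible Clifford
contractions have size at most $2^{\lfloor g/2\rfloor}$.

Assume (i). Proposition~\ref{prop:rank} gives $g\leq3$, and the case $g=1$ is
trivial. For $g\in\{2,3\}$, let $\cF_q$ be the face in
Proposition~\ref{prop:quadrics}. It is a point or a segment.

Let $g=2$. If $\cF_q$ is a point, then $K$ is an ellipse, so $K\cong K_1'$.
Otherwise $\cF_q$ is given by \eqref{eq:planar-face}. By
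Lemma~\ref{lem:ellipses}, and after a sign change of $x_2$, we have $c_-=-1$.
With $y_1=x_1-x_2$ and $y_2=x_1+x_2$, the body $K$ is defined by
\[
  y_1^2\leq1,\qquad \frac{1-c_+}2\,y_1^2+\frac{1+c_+}2\,y_2^2\leq1.
\]
Rescaling $y_2$ gives $K\cong K_a'$ with $a=(1-c_+)/2$.

Let $g=3$. By Proposition~\ref{prop:rank}, $\cF_q$ is a segment whose
endpoints $p,p'$ are singular. Their sum is positive definite. So they can be
diagonalized simultaneously, and no variable is missing from both. After a
permutation of the variables,
\[
  p=b_1x_1^2+b_2x_2^2,\qquad p'=b_1'x_1^2+b_3'x_3^2,
\]
with $b_2,b_3'>0$ and $b_1+b_1'>0$. By symmetry we may assume $b_1\geq b_1'$.
Rescaling gives $K\cong K_a$ with $a=b_1'/b_1$. This proves (iv) and completes
the proof of Theorem~\ref{thm:main}.

\begin{corollary}
Let $1\leq p\leq\infty$ and $g\geq2$. The minimal operator system over the
cone of the $\ell_p^g$-ball is subhomogeneous if and only if $g=2$ and
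$p\in\{1,2,\infty\}$.
\end{corollary}

\begin{proof}
The ball is a polytope or is strictly convex. No $K_a$ has either property.
Among the $K_a'$, only the square and the disc do.
\end{proof}

For $p=1$ this is the cross-polytope theorem of \cite{DN}. For $p=2$ it is the
Lorentz cone theorem of \cite{N2}, from which the complex positive
semidefinite cones follow by the retracts given there.

\begin{remark}
The bodies $K_a$ are pairwise non-isomorphic. Indeed, the boundary of $K_a$
determines the unordered pair of defining forms. For $a>0$, their only finite
nonzero relative eigenvalue is $a$, up to inversion. For $a=0$ there is none.
\end{remark}

\begin{remark}
Central symmetry is what lets the quadratic forms in $\cQ$ control the
positive pencils. We do not classify cones without a centrally symmetric base.
For them the dimension bound fails, as simplicial cones show.
Theorem~\ref{thm:main} still excludes every cone that has a retract $C_K$ with
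$K$ outside the list.
\end{remark}

\end{document}
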